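\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\Fb}{\overline{\F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Car}{\mathsf C}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}

\title{Griffiths Groups for Supersingular K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

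\begin{document}

\begin{abstract}
Let $X$ be a supersingular K3 surface and $C$ a supersingular curve of genus $g$ over $k=\Fb$, with $p\geq5$. We prove that the Griffiths group of $X\times C$ is the group of points of a $g$-dimensional vector group. This holds for every Artin invariant. The cycles are constructed on the superspecial surface from Fermat curves, and are then transported along Artin--Tate twistor families.

As applications, we determine the integral Chow group of one-cycles on $X\times C$, prove the $p$-adic integral Tate conjecture for it, including the unipotent part, and obtain Calabi--Yau threefolds whose Griffiths groups have infinite $p$-torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Artin \cite{Artin} found that the Brauer group of a supersingular K3 surface $X$ over an algebraically closed field $k$ is the additive group of $k$. Bragg and Lieblich \cite{BL} turned this continuous group into \textit{twistor families}, which link surfaces of consecutive Artin invariants. With rational coefficients none of this structure is visible to algebraic cycles: Fakhruddin \cite{Fak} showed that $\CH_0(X)\otimes\Q=\Q$. In this paper we study what survives integrally.

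The main open problem about these surfaces is Artin's conjecture that they are unirational. Zou \cite{Zou} recently used twistor families to prove it for Artin invariant $\sigma_0\leq9$. His argument passes from an elliptic K3 surface to its Jacobian, which lowers $\sigma_0$, and so it does not reach the generic value $\sigma_0=10$. We do not settle that case. We show instead that zero-cycles over the function field of a curve can be moved in the opposite direction, from the Jacobian to its twists, without multiplying by $p$. This leads to a complete answer to a question about cycles, valid for all ten Artin invariants.

Here is the statement. Let $C$ be a smooth projective curve of genus $g$ whose Jacobian is supersingular, and put $Y=X\times C$. The \textit{Griffiths group} $\Griff^2(Y)$ is the group of homologically trivial one-cycles modulo algebraic equivalence. We write $A_0$ for the Chow group of zero-cycles of degree zero. Our main result, Theorem \ref{thm:main}, says that if $k=\Fb$ then
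\[
\Griff^2(Y)\;\cong\;A_0(X_{k(C)})\;\cong\;\HH^3(Y,\Q_p/\Z_p(2))\;\cong\;k^g,
\]
where the middle isomorphism is the $p$-adic Abel--Jacobi map. Thus a whole unipotent group of cohomology classes is algebraic, although distinct classes are represented by cycles that are not algebraically equivalent. Over an arbitrary algebraically closed field, we find that the product of any supersingular K3 surface with a supersingular elliptic curve has infinite Griffiths group (Theorem \ref{thm:infinite}).

The closest earlier results that we know of are upper bounds. Gros and Suwa \cite{GS} defined the $p$-adic Abel--Jacobi map on torsion cycles and proved that it is injective in codimension two. Gordon and Joshi \cite{GJ} proved that $\Griff^2$ of a supersingular abelian variety or Fermat threefold over $\Fb$ is at most $p$-primary torsion. For surjectivity, Schoen \cite{Schoen} deduced the integral Tate conjecture for one-cycles over $\Fb$ from the Tate conjecture for surfaces. His theorem concerns primes $\ell\neq p$, where cohomology is finitely generated. Our result is unconditional, and infinitely many independent cycles are needed for it.

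The theorem adds some rows to the comparison between complex and supersingular geometry in \cite{Artin,BL}.

\begin{center}
\begin{tabular}{c|c}
\textbf{Complex}&\textbf{Supersingular}\\\hline
Analytic Brauer group&$\Br(X)\cong k$\\
Intermediate Jacobian&$\HH^3(Y,\Q_p/\Z_p(2))\cong k^g$\\
$\Griff^2$ of infinite rank \cite{Clemens}&$\Griff^2$ of infinite $\F_p$-dimension\\
Iterated integrals on Fermat curves \cite{Harris}&The form $\Car(a_1\,da_2)$
\end{tabular}
\end{center}

\noindent Here $\Car$ is the Cartier operator and $da_1,da_2$ are exact regular differentials. The analogy is imperfect: a complex Griffiths group is countable and cannot fill a torus, while over $\Fb$ ours fills $k^g$.

\subsection{A brief outline of this paper}

Section \ref{sec:coh} computes the target of the Abel--Jacobi map. It also sets up our way of detecting cycles, which is to evaluate on them a Brauer class depending on a parameter. The description of Brauer classes by differential forms is that of Kato \cite{Kato}; see also Valloni \cite{Valloni} for its use on supersingular K3 surfaces.

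Section \ref{sec:fermat} constructs cycles on the surface of Artin invariant $1$. We decompose the crystal of a Fermat curve into cyclic pieces, as was done for Hermitian curves by Dummigan \cite{Dum} and Pries and Weir \cite{PW}.

Section \ref{sec:twistor} carries these cycles to the other Artin invariants. The comparison of zero-cycles on an elliptic surface and its Jacobian is due, with rational coefficients, to Bloch, Kas, and Lieberman \cite{BKL}, and the induction on $\sigma_0$ follows \cite{Fak}. Since our groups are killed by $p$, we need an integral comparison. Section \ref{sec:app} completes the proof by counting points over finite fields.

\begin{Remark}
Throughout, $k$ is algebraically closed of characteristic $p\geq5$, $W=W(k)$, and $\sigma$ is the Frobenius of $W$. Homological equivalence is taken in $\ell$-adic cohomology, for $\ell\neq p$. On $Y$, crystalline cohomology gives the same relation. If one also demanded vanishing in $\HH^4(Y,\Z_p(2))$, the resulting Griffiths group would be zero by \cite{GS}.
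\end{Remark}

\section{Cohomology}\label{sec:coh}

\subsection{The unipotent group of a crystal}

Let $(H,\Phi)$ be an $F$-crystal over $W$ all of whose slopes are less than $2$. Write $\varphi=p^{-2}\Phi$, an operator on $H[1/p]$.

\begin{Definition}
We set
\[
H^{\geq2}=\{x\in H\mid\varphi(x)\in H\},\qquad T(H)=H/(1-\varphi)H^{\geq2},
\]
and let $\delta(H)$ be the length of $H/\varphi(H^{\geq2})$.
\end{Definition}

\begin{Lemma}\label{lem:T}
The group $T(H)$ is the group of $k$-points of a connected perfect unipotent group of dimension $\delta(H)$. Suppose that $k=\Fb$ and that $H$ is defined over $\F_Q$, and let $\gamma$ be the Frobenius element of $\operatorname{Gal}(k/\F_Q)$. Then for all $m\geq1$ the map $\gamma^m-1$ is surjective on $T(H)$, with kernel of order $Q^{m\delta(H)}$.
\end{Lemma}

\begin{proof}
The operator $\varphi^{-1}$ is topologically nilpotent. Hence $1-\varphi$ is injective, and $L=p^a\sum_{i\geq0}\varphi^{-i}H$ is a lattice, contained in $H$ if $a$ is large. We have $\varphi^{-1}L\subset H^{\geq2}$ and $(1-\varphi)\varphi^{-1}L=L$. This gives an exact sequence
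\[
0\to H^{\geq2}/\varphi^{-1}L\xrightarrow{1-\varphi}H/L\to T(H)\to0.
\]
The first two terms are $W$-modules of finite length, and their lengths differ by $\delta(H)$. A module of length $e$ is a connected perfect unipotent group of dimension $e$. If it is defined over $\F_Q$, then $\gamma^m-1$ is surjective on it, with kernel of order $Q^{me}$. The claims follow, the last by the snake lemma.
\end{proof}

Let $X$ be a supersingular K3 surface, $C$ a supersingular curve of genus $g$, and $Y=X\times C$. As usual, $\Z/p^n(2)=W_n\Omega^2_{\log}[-2]$ in the \'etale topology.

\begin{Proposition}\label{prop:target}
Let $H=\HH^3(Y/W)$. There are natural isomorphisms
\[
\HH^3(Y,\Q_p/\Z_p(2))\cong\HH^4(Y,\Z_p(2))_{\mathrm{tors}}\cong T(H).
\]
This group is killed by $p$, and $\delta(H)=g$. In particular, $T(H)\cong k^g$.
\end{Proposition}

\begin{proof}
Let $\mathcal N\subset W\Omega_Y^\bullet$ be the second step of the Nygaard filtration. By \cite[Section 8.1]{BMS} there are exact triangles
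\[
\Z_p(2)\to\mathcal N\xrightarrow{1-\varphi}W\Omega^\bullet_Y,\qquad
\cO_Y\xrightarrow{p}W\Omega_Y^\bullet/\mathcal N\to\Omega_Y^{\leq1}.
\]
The crystalline cohomology of $Y$ is torsion free and its Hodge spectral sequence degenerates. So $\HH^i(Y/W)$ surjects onto $\HH^i(\cO_Y)$ and onto $\HH^i(\Omega_Y^{\leq1})$, and therefore onto $\HH^i(W\Omega_Y^\bullet/\mathcal N)$. Thus $\HH^i(\mathcal N)$ is a submodule of $\HH^i(Y/W)$ of colength $2h^i(\cO_Y)+h^{i-1}(\Omega^1_Y)$. It is contained in the submodule on which $\Phi$ is divisible by $p^2$, which has the same colength by Mazur's theorem \cite[Theorem 8.26]{BO}. The two are therefore equal.

The crystal $H=\HH^2(X/W)\otimes\HH^1(C/W)$ has slope $3/2$. It follows from the first triangle that $\HH^3(Y,\Z_p(2))$ is torsion, and that $\HH^4(Y,\Z_p(2))$ is an extension of the torsion free group $\HH^4(Y/W)^{\Phi=p^2}$ by $T(H)$. This gives the isomorphisms.

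The elementary divisors of $\Phi$ on $H$ divide $p^3$, and exactly $g$ of them equal $p^3$. Hence $\delta(H)=g$. On $H'=\NS(X)\otimes\HH^1(C/W)$ they divide $p^2$, so $T(H')=0$. The discriminant group of $\NS(X)$ is killed by $p$, so multiplication by $p$ on $H$ factors through $H'$, and therefore kills $T(H)$. Finally, a connected commutative perfect unipotent group killed by $p$ is a vector group.
\end{proof}

\subsection{Torsion cycles}

We will use two facts about a smooth projective variety $Y$ over $k$. For every prime $\ell$, including $\ell=p$, the Abel--Jacobi map
\[
\lambda_\ell\colon\CH^2(Y)[\ell^\infty]\to\HH^3(Y,\Q_\ell/\Z_\ell(2))
\]
is injective. Its composite with the Bockstein map is the cycle class, up to sign. See \cite{Bloch,MS,CTSS}, and \cite[Chapter III]{GS} for $\ell=p$. We keep $Y=X\times C$ and put $K=k(C)$.

\begin{Proposition}\label{prop:griff}
The natural maps identify the groups $\CH^2(Y)[p^\infty]$, $\Griff^2(Y)$, and $A_0(X_K)$. The algebraically trivial cycles form the image of $\NS(X)\otimes\Pic^0(C)$.
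\end{Proposition}

\begin{proof}
Call this image $A$, and put $\Gamma=\CH^2(Y)[p^\infty]$. A one-cycle on $Y$ is homologically trivial exactly when it has degree zero over $C$ and its pushforward to $X$ vanishes in $\Pic(X)$. So the localization sequence for $Y\to C$ gives
\[
\CH^2(Y)_{\mathrm{hom}}/A\cong A_0(X_K).
\]
The right side is torsion, because $\CH_0(X_{\overline K})\otimes\Q=\Q$ by \cite{Fak}. As $A$ is divisible, $\CH^2(Y)_{\mathrm{hom}}$ is generated by $A$ and torsion classes.

For $\ell\neq p$, the composite
\[
\NS(X)\otimes\Pic^0(C)[\ell^\infty]\to\CH^2(Y)[\ell^\infty]\xrightarrow{\lambda_\ell}\HH^3(Y,\Q_\ell/\Z_\ell(2))
\]
is bijective by the K\"unneth formula. So the torsion prime to $p$ lies in $A$. By Proposition \ref{prop:target}, $\Gamma$ is killed by $p$. The group $A\cap\Gamma=A[p^\infty]$ is divisible, hence zero. We conclude that $\CH^2(Y)_{\mathrm{hom}}=A\oplus\Gamma$. The algebraically trivial cycles form a divisible subgroup containing $A$, so they are exactly $A$.
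\end{proof}

\subsection{Differentials and Brauer classes}

On a scheme $S$ that is essentially smooth over $k$, there is an exact sequence of \'etale sheaves
\[
0\to\cO_S^\times/\cO_S^{\times p}\xrightarrow{d\log}\Omega^1_{S/k}\xrightarrow{\Car^{-1}-1}\Omega^1_{S/k}/d\cO_S\to0.
\]
A global section $\eta$ of the last sheaf therefore has a class $[\eta]\in\Br(S)[p]$. For a global form $\eta$ we have $[\Car^{-1}\eta]=[\eta]$. Over a field, $[a\,d\log b]$ is the cyclic algebra formed from $y^p-y=a$ and $b$. For a finite separable field extension, corestriction is given by the trace of differentials, since the sequence is one of Galois modules.

Let $t$ be an indeterminate, and let $C$ now be any smooth projective curve, with function field $K$.

\begin{Lemma}\label{lem:kernel}
If $\kappa/k(t)$ is a finite Galois extension, then the map
\[
\HH^0(C,\Omega^1_C)\to\Br(\kappa(C)),\qquad\omega\mapsto[t\omega]
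\]
has finite kernel.
\end{Lemma}

\begin{proof}
Suppose first that $\kappa=k(t)$. Write a nonzero $\omega$ as $a\,d\log b$, with $a\in K^\times$ and $b\notin K^p$. The extension $y^p-y=ta$ of $K(t)$ is totally ramified at $t=\infty$, so a unit that is a norm has residue in $K^p$. Thus $b$ is not a norm, and $[t\omega]\neq0$.

Since $\omega$ is regular, $[t\omega]$ lies in $\Br(C_{k(t)})=\HH^1(k(t),\Jac C)$. The kernel of restriction to $\kappa$ is $\HH^1(\operatorname{Gal}(\kappa/k(t)),(\Jac C)(\kappa))$. This is finite, because $(\Jac C)(\kappa)/(\Jac C)(k)$ is finitely generated and $(\Jac C)(k)$ has finite $m$-torsion for every $m$.
\end{proof}

If $S$ is a smooth projective surface over $k$ and $\alpha\in\Br(S_\kappa)$, then evaluation and corestriction give a homomorphism
\[
A_0(S_K)\to\Br(\kappa(C)),\qquad\fa\mapsto\alpha(\fa)
\]
(see \cite[Chapter 6]{CTS}).

\begin{Definition}
A subgroup $\Theta\subset\HH^0(C,\Omega^1_C)$ is \textit{realized on} $S$ if there are a finite Galois extension $\kappa/k(t)$ and a class $\alpha\in\Br(S_\kappa)$ such that $[t\omega]\in\alpha(A_0(S_K))$ for every $\omega\in\Theta$.
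\end{Definition}

Note that one pair $(\kappa,\alpha)$ must serve for all of $\Theta$, and that we are free to enlarge $\kappa$.

\section{The superspecial surface}\label{sec:fermat}

In this section $k=\Fb$.

\subsection{Crystals of Fermat curves}

Fix $n\geq1$, and put
\[
q=p^n,\qquad N=(q+1)(q^2-1),\qquad\xi=\frac1{q+1},\qquad\varepsilon=\frac1N.
\]
Then $q^2\varepsilon=\varepsilon+\xi$, and so $q^{2a}\varepsilon\equiv\varepsilon+a\xi$ modulo $\Z$. It follows that the order of $p$ modulo $N$ is
\[
r=2n(q+1).
\]

Let $D$ be the curve $x_1^N+x_2^N+x_3^N=0$ over $\F_p$, and write $u_i=x_i^N$. We recall its cohomology (see \cite{Katz}). The module $\HH^1(D/\Z_p)$ is a direct sum of eigenspaces $H_\chi$, each free of rank one. They are indexed by the triples $\chi$ of nonzero elements of $\frac1N\Z/\Z$ with sum zero. We represent the entries in $(0,1)$, and call $\chi=(a,b,c)$ \textit{holomorphic} if $a+b+c=1$. In that case $H_\chi/p$ is spanned by the regular form
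\[
\omega_\chi=u_1^au_2^bu_3^c\,\frac{u_1\,du_2-u_2\,du_1}{u_1u_2u_3}.
\]
The Frobenius $F$ maps $H_\chi$ onto $pH_{p\chi}$ if $\chi$ is holomorphic, and onto $H_{p\chi}$ otherwise. We will use the holomorphic triples
\[
\chi_1=(\varepsilon,1-\varepsilon-\xi,\xi),\qquad\chi_2=(1-\varepsilon-\xi,\varepsilon,\xi),
\]
\[
\psi=(p^{n-1}\xi,\;p^{n-1}\xi,\;1-2p^{n-1}\xi).
\]

To produce maps we use the $p$-adic form of Tate's theorem \cite{WM}. It implies that a map between the Dieudonn\'e modules of two abelian varieties over a finite field is congruent modulo $p$ to one induced by a homomorphism.

Fix a supersingular elliptic curve $E$. Its crystal has a basis $e,f$, defined over a finite field, with $Fe=f$ and $Ff=pe$. The reduction of $f$ is a nonzero regular form $\omega_E$.

\begin{Lemma}\label{lem:toE}
For every $\lambda\in\F_{p^r}^\times$ there are morphisms $f_1,f_2\colon D_k\to E$ such that $f_i^*\omega_E=c_i\omega_{\chi_i}$ and $c_1c_2=\lambda$.
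\end{Lemma}

\begin{proof}
Let $w_i=1$ if $p^i\chi_1$ is holomorphic, and $w_i=0$ otherwise. Put $s_j=\sum_{i=0}^{j-1}(w_i-\frac12)$. We claim that
\begin{equation}\label{eq:positive}
s_j>0\quad\text{for }0<j<r,\qquad s_r=0.
\end{equation}
Write $\{\cdot\}$ for the fractional part. The middle entry of $\chi_1$ is congruent to $-q^2\varepsilon$, so
\[
w_i-\tfrac12=\{p^{i+2n}\varepsilon\}-\{p^i\varepsilon\}+\tfrac12-\{p^i\xi\}.
\]
Hence $s_j=S_j-S_0+P_j$, where
\[
S_j=\sum_{i=j}^{j+2n-1}\{p^i\varepsilon\},\qquad P_j=\sum_{i=0}^{j-1}\left(\tfrac12-\{p^i\xi\}\right).
\]
The first $n$ terms of $P_j$ are positive and the next $n$ are their negatives. So $P_j\geq0$, with equality when $2n\mid j$. For $i=2na+b$ with $0\leq b<2n$ we have $0<p^b\varepsilon<\xi$, and therefore
\[
\{p^i\varepsilon\}=p^b\varepsilon+\{p^ba\xi\}.
\]
Each $b$ occurs once in $S_j$. If $0<j<r$, then some term has $a\not\equiv0\pmod{q+1}$, so $S_j>S_0$. Also $S_r=S_0$. This proves (\ref{eq:positive}).

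Let $e_0\in H_{\chi_1}$ lift $\omega_{\chi_1}$, and define generators $e_{j+1}=p^{-w_j}Fe_j$ of the successive eigenspaces. Then $e_r=ue_0$, where $up^{r/2}$ is the eigenvalue of $F^r$ on $H_{\chi_1}$. This eigenvalue is a Jacobi sum, namely
\[
\pm p^{-r}G(\rho)\,G(\rho^{-q^2})\,G(\rho^{q^2-1}),
\]
where $\rho$ is a character of $\F_{p^r}^\times$ of order $N$ and $G$ denotes a Gauss sum. Now $G(\rho)G(\rho^{-q^2})=G(\rho)G(\rho^{-1})=\pm p^r$. The third character has order $q+1$, so its Gauss sum is $\pm p^{r/2}$ by Stickelberger's formula. Thus $u=\pm1$.

Suppose that $c\in k^\times$ satisfies $c^{p^r}=uc$, and let $\tilde c$ be its Teichm\"uller lift. Set
\[
y=\sum_{0\leq j<r,\ j\text{ even}}\sigma^j(\tilde c)\,p^{s_j}e_j.
\]
Then $F^2y=py$. By (\ref{eq:positive}), $y$ is integral and reduces to $c\,\omega_{\chi_1}$. For even $j$ we have $s_j+w_j=s_{j+1}+\frac12\geq1$, so $Fy$ is divisible by $p$. Hence $e\mapsto p^{-1}Fy$, $f\mapsto y$ is a map of Dieudonn\'e modules, defined over a finite field. Tate's theorem gives a morphism $D_k\to E$ pulling $\omega_E$ back to $c\,\omega_{\chi_1}$.

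Exchanging $x_1$ and $x_2$ takes $\omega_{\chi_1}$ to $-\omega_{\chi_2}$, so the same values of $c$ occur for $\chi_2$. Choose any such $c_1$. Since $u=u^{-1}$, the element $c_2=\lambda/c_1$ is another.
\end{proof}

The form $\omega_E$ is locally exact. We write it as $da$, where the local function $a$ is determined up to adding a $p$th power. Put $a_i=f_i^*a$.

\begin{Lemma}\label{lem:cartier}
With $f_1,f_2$ as in Lemma \ref{lem:toE}, we have $\Car(a_1\,da_2)=\lambda^{1/p}\omega_\psi$.
\end{Lemma}

\begin{proof}
The numbers $1+\varepsilon$, $\varepsilon+\xi$, and $1-\xi$ lie in $\frac pN\Z$. So
\[
h_1=u_1^{(1+\varepsilon)/p}\,u_2^{-(\varepsilon+\xi)/p}\,u_3^{-(1-\xi)/p}
\]
is a rational function on $D$. Let $h_2$ be obtained by exchanging $u_1$ and $u_2$. Then
\[
\omega_{\chi_1}=h_1^p\,d(u_2/u_1),\qquad\omega_{\chi_2}=-h_2^p\,d(u_1/u_2).
\]
Adding a $p$th power to $a_1$ changes $a_1\,da_2$ by an exact form, so we may take $a_1=c_1h_1^pu_2/u_1$. We get
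\[
a_1\,da_2=\lambda\,(h_1h_2)^p\,d\log(u_2/u_1).
\]
The Cartier operator takes this to $\lambda^{1/p}h_1h_2\,d\log(u_2/u_1)$. Since $(1-\xi)/p=p^{n-1}\xi$, this is $\lambda^{1/p}\omega_\psi$.
\end{proof}

\begin{Lemma}\label{lem:toC}
Let $C$ be a curve over $\F_{q^2}$ whose Frobenius acts on $\Jac C$ as multiplication by $q$. For every regular form $\omega$ on $C$ defined over $\F_{q^2}$, there is a homomorphism $\Jac C_k\to\Jac D_k$ pulling $\omega_\psi$ back to $b\,\omega$, for some $b\in\F_{q^4}^\times$.
\end{Lemma}

\begin{proof}
The triple $p^j(\xi,\xi,1-2\xi)$ is holomorphic for $0\leq j<n$ and is not for $n\leq j<2n$, and $\psi$ is the case $j=n-1$. So $H_{p\psi}$ has a generator $v$ with $Vv\equiv\omega_\psi\pmod p$, and
\[
V^{n-1}v,\dots,Vv,\ v,\ Fv,\dots,F^nv
\]
is a basis of the direct summand $M=\bigoplus_jH_{p^j\psi}$. This summand comes from the Fermat curve of degree $q+1$, which is maximal over $\F_{q^2}$. Therefore $F^{2n}v=-qv$.

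Write $\omega\equiv Vz\pmod p$ with $z\in\HH^1(C/W(\F_{q^2}))$. Then $F^{2n}z=qz$. Choose a unit $\beta\in W(\F_{q^4})$ with $\sigma^{2n}\beta=-\beta$. The assignment $v\mapsto\beta z$ defines a map of isocrystals from $M$, and it is integral by the description of the basis. Extend it by zero on the other eigenspaces and apply Tate's theorem. We may take for $b$ the reduction of $\sigma^{-1}\beta$.
\end{proof}

\subsection{Realizing differentials}

\begin{Proposition}\label{prop:base}
If $C$ is a supersingular curve over $\Fb$, then $\HH^0(C,\Omega^1_C)$ is realized on the supersingular K3 surface of Artin invariant $1$.
\end{Proposition}

\begin{proof}
We first treat $B=E\times E$, with $\kappa=k(t)$. Let $a_1,a_2$ be the pullbacks of $a$ from the two factors. The local forms $t^pa_1\,da_2$ agree modulo exact forms, and so define a class
\[
\alpha=[t^pa_1\,da_2]\in\Br(B_\kappa)[p].
\]
It vanishes at the origin and is invariant under $-1$.

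Let $\omega\in\HH^0(C,\Omega^1_C)$. For sufficiently divisible $n$, the hypotheses of Lemma \ref{lem:toC} hold for a model of $(C,\omega)$. Let $h$ be the resulting homomorphism, with $h^*\omega_\psi=b\,\omega$. As $q+1$ is even, $\F_{q^4}\subset\F_{p^r}$. So we may apply Lemma \ref{lem:toE} with $\lambda=b^{-p}$. Let $\fa_D$ be the difference of the $k(D)$-points $(f_1,f_2)$ and $0$ of $B$. Lemma \ref{lem:cartier} gives
\[
\alpha(\fa_D)=[\Car^{-1}(t\,b^{-1}\omega_\psi)]=[t\,b^{-1}\omega_\psi].
\]
By Bertini's theorem, $h$ is induced by a difference $D_1-D_2$ of smooth connected curves in $D_k\times C$ that are generically \'etale over both factors. Restrict $\fa_D$ to $k(D_1)$ and $k(D_2)$, push forward to $K$, and take the difference. Since corestriction is given by the trace, the resulting class $\fa\in A_0(B_K)$ satisfies
\[
\alpha(\fa)=[t\,h^*(b^{-1}\omega_\psi)]=[t\omega].
\]

The K3 surface $X$ of Artin invariant $1$ is the Kummer surface of $B$ \cite[Section 7]{Ogus}. Let $\pi\colon\widetilde B\to X$ be the double cover, where $\widetilde B$ is the blowup of $B[2]$, and let $\alpha'$ be the corestriction of $\alpha$. Then $\pi^*\alpha'=2\alpha$, so $\alpha'(\pi_*\fa)=[2t\omega]$. As $p$ is odd, this proves the result.
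\end{proof}

\section{Artin--Tate twistor families}\label{sec:twistor}

\subsection{Transporting zero-cycles}

The field $k$ is again arbitrary. The fibers of an Artin--Tate twistor family are torsors under one elliptic fibration \cite[Section 4.3]{BL}. We begin with the observation that evaluation on divisors of degree zero does not depend on the torsor. This is Lichtenbaum's description of the Tate pairing \cite{Lich}; we recall why it holds over any field.

Let $G$ be an elliptic curve over a field $L$. By autoduality, a point $P\in G(L)$ determines an extension of $G$ by $\G_m$, and hence a boundary map $\partial_P\colon\HH^1(L,G)\to\Br(L)$.

\begin{Lemma}\label{lem:pairing}
Let $Z$ be a smooth projective curve of genus one over $L$ with $\Pic^0_Z=G$. Suppose that $\beta\in\Br(Z)$ and $\zeta\in\HH^1(L,G)$ have the same image in $\HH^1(L,\Pic_Z)$. If $\fa$ is a divisor of degree zero with class $P\in G(L)$, then $\beta(\fa)=\partial_P(\zeta)$, up to a universal sign.
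\end{Lemma}

\begin{proof}
The image of $\beta$ is the $\Pic_Z$-torsor of invertible $\beta$-twisted sheaves. By assumption it contains a $G$-torsor $\Xi$ of class $\zeta$. The norm along $\fa$ sends an invertible twisted sheaf to a trivialization of the gerbe $\beta(\fa)$. Since $\deg\fa=0$, scalars act trivially on the norm, so it descends to $\Xi$.

On untwisted sheaves the same construction gives a homomorphism $G\to B\G_m$. This is the extension associated to $P$, as can be checked over an algebraic closure of $L$. The map from $\Xi$ to the gerbe $\beta(\fa)$ is equivariant for it, which gives the formula.
\end{proof}

\begin{Theorem}\label{thm:transport}
Let $X\to\bP^1$ be an elliptic K3 surface with Jacobian $J\to\bP^1$, and let $C$ be any smooth projective curve. If $\Theta\subset\HH^0(C,\Omega^1_C)$ is realized on $J$, then it is realized on $X$.
\end{Theorem}

\begin{proof}
Let $\alpha\in\Br(J_\kappa)$ realize $\Theta$. We first move $\alpha$ to $X$. Neither fibration has multiple fibers. So $\Pic^0_{X/\bP^1}$ and $\Pic^0_{J/\bP^1}$ are both the identity component $G$ of the N\'eron model \cite[Section 9.5]{BLR}.

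Let $P$ be the projective line over a separable closure $\kappa^s$. We have $\Br(P)=0$. We also have $\HH^3(P,\G_m)=0$, since $P$ has cohomological dimension at most $2$ away from $p$ and at most $1$ at $p$. The second direct images of $\G_m$ under the two fibrations vanish \cite[Corollaires 3.2 and 5.8]{Gro}. The Leray spectral sequence thus gives
\[
\Br(J_{\kappa^s})=\HH^1(P,\Pic_{J/\bP^1}),\qquad\Br(X_{\kappa^s})=\HH^1(P,\Pic_{X/\bP^1}).
\]
The sheaf $\Pic_{J/\bP^1}/G$ is an extension of $\Z$ by a skyscraper sheaf, so its $\HH^1$ on $P$ vanishes. Hence $\alpha$ comes from a class $\zeta\in\HH^1(P,G)$. Let $\beta\in\Br(X_{\kappa^s})$ be the image of $\zeta$. After enlarging $\kappa$, the classes $\zeta$ and $\beta$ and these relations are defined over $\kappa$.

We now move cycles. Represent $\fa\in A_0(J_K)$ as $\sum n_iP_i$, where the $P_i$ are closed points in smooth fibers. Let $L_i$ be the residue field of $P_i$, let $x_i\in\bP^1(L_i)$ be its image, and let $O_i$ be the origin of $J_{x_i}$. The pushforward of $\sum n_iO_i$ has degree zero on the zero section $\bP^1_K$, so it is rationally trivial. Thus $\fa$ is the pushforward of $\sum n_i(P_i-O_i)$.

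The field $L_i$ is the function field of a curve over $k$, so $\Br(L_i)=0$ by Tsen's theorem. It follows that the class of $P_i-O_i$ in $G(L_i)=\Pic^0_{X_{x_i}}(L_i)$ is represented by a divisor $\mathfrak b_i$ of degree zero on $X_{x_i}$. Apply Lemma \ref{lem:pairing} to both $J_{x_i}$ and $X_{x_i}$, over the fraction field of $L_i\otimes_k\kappa$. We find that
\[
\beta(\mathfrak b_i)=\alpha(P_i-O_i).
\]
Let $\mathfrak b\in A_0(X_K)$ be the pushforward of $\sum n_i\mathfrak b_i$. Taking corestrictions gives $\beta(\mathfrak b)=\alpha(\fa)$. So $\beta$ realizes $\Theta$.
\end{proof}

\begin{Remark}
The proof does not produce a map or a correspondence from $J$ to $X$. It uses that $K$ has transcendence degree one, and it replaces points by divisors. For this reason it says nothing about rational curves on $X$.
\end{Remark}

\subsection{Induction on the Artin invariant}

\begin{Proposition}\label{prop:all}
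Let $X$ be a supersingular K3 surface over $k$. Let $C_0$ be a supersingular curve over $\Fb$ and put $C=C_0\otimes k$. Then $\HH^0(C_0,\Omega^1_{C_0})$ is realized on $X$.
\end{Proposition}

\begin{proof}
If $\sigma_0(X)=1$, this follows from Proposition \ref{prop:base} by base change. If $\sigma_0(X)\geq2$, then $\NS(X)$ has a primitive isotropic vector in $p\NS(X)^*$. After reflections and a change of sign, it is the fiber class of an elliptic fibration of index $p$ \cite[Sections 4.2 and 5.2]{BL}. The Jacobian $J$ is a supersingular K3 surface, and $X$ is its twist by a nonzero Brauer class. Therefore $\sigma_0(J)=\sigma_0(X)-1$ (see \cite[Sections 3.4 and 4.3]{BL} and \cite[Section 2.3]{Zou}). We conclude by induction and Theorem \ref{thm:transport}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The Griffiths group}

\begin{Theorem}\label{thm:infinite}
Let $X$ be a supersingular K3 surface over an algebraically closed field of characteristic $p\geq5$. If $C$ is a supersingular curve of positive genus defined over $\Fb$, then $\Griff^2(X\times C)$ is an $\F_p$-vector space of infinite dimension.
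\end{Theorem}

\begin{proof}
By Propositions \ref{prop:target} and \ref{prop:griff}, the group is killed by $p$ and equals $A_0(X_K)$. By Proposition \ref{prop:all} and Lemma \ref{lem:kernel}, it has an infinite quotient.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $k=\Fb$ with $p\geq5$. Let $X$ be a supersingular K3 surface and $C$ a supersingular curve of genus $g$ over $k$. Then the Abel--Jacobi map $\lambda_p$ is bijective, and
\[
\Griff^2(X\times C)\cong A_0(X_{k(C)})\cong\HH^3(X\times C,\Q_p/\Z_p(2))\cong k^g.
\]
\end{Theorem}

\begin{proof}
Put $\Gamma=A_0(X_K)$ and $T=\HH^3(X\times C,\Q_p/\Z_p(2))$. By Proposition \ref{prop:griff}, $\lambda_p$ embeds $\Gamma$ in $T$. In view of Proposition \ref{prop:target}, it remains to show that $\Gamma=T$.

Choose $(\kappa,\alpha)$ realizing $\HH^0(C,\Omega^1_C)$ on $X$. The data $X,C,\kappa,\alpha$ descend to a finite field $\F_Q$. Let $\gamma$ be its Frobenius element. The inclusion $\Gamma\subset T$, the evaluation map $\Gamma\to\Br(\kappa(C))$, and the map $\omega\mapsto[t\omega]$ all commute with $\gamma$. Let $c$ be the order of the kernel of the last map, which is finite by Lemma \ref{lem:kernel}.

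Fix $m\geq1$. The classes $[t\omega]$ with $\omega$ defined over $\F_{Q^m}$ form a group $M'$ of order at least $Q^{mg}/c$, on which $\gamma^m$ acts trivially. Lift each element of $M'$ to $\Gamma$, and let $M$ be the subgroup generated by the $\gamma^m$-orbits of the lifts. Orbits are finite and $\Gamma$ is torsion, so $M$ is finite. It surjects onto $M'$, and therefore
\[
|M^{\gamma^m}|=|M/(\gamma^m-1)M|\geq|M'|\geq Q^{mg}/c.
\]
By Lemma \ref{lem:T}, $T^{\gamma^m}$ has order $Q^{mg}$. So $\Gamma\cap T^{\gamma^m}$ has index at most $c$ in $T^{\gamma^m}$.

Since $T$ is the directed union of the $T^{\gamma^m}$, the quotient $T/\Gamma$ is finite. Some power $\gamma^m$ thus acts trivially on it. But $\gamma^m-1$ is surjective on $T$ by Lemma \ref{lem:T}. Hence $T/\Gamma=0$.
\end{proof}

\subsection{Some consequences}

We keep $k=\Fb$.

\begin{Corollary}
With $X$ and $C$ as in Theorem \ref{thm:main},
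\[
\CH^2(X\times C)\cong\Z\oplus\bigl(\NS(X)\otimes\Pic(C)\bigr)\oplus k^g,
\]
and the cycle class map $\CH^2(X\times C)\otimes\Z_p\to\HH^4(X\times C,\Z_p(2))$ is bijective.
\end{Corollary}

\begin{proof}
Cycles modulo homological equivalence form the free group $\Z\oplus\NS(X)$. The group $\Pic^0(C)$ is torsion of order prime to $p$, so $\NS(X)\otimes\Pic^0(C)$ injects into $\CH^2$ by the proof of Proposition \ref{prop:griff}. With Theorem \ref{thm:main}, this gives the first claim.

The cycle class map is bijective on $p$-primary torsion by Theorem \ref{thm:main} and Proposition \ref{prop:target}. Modulo torsion, its target is
\[
\HH^4(X\times C/W)^{\Phi=p^2}=\Z_p\oplus\HH^2(X/W)^{\Phi=p},
\]
and the last summand is $\NS(X)\otimes\Z_p$ \cite{Ogus}.
\end{proof}

Suppose that $X$ has an involution $\iota$ acting by $-1$ on $\HH^0(X,\Omega^2_X)$, and let $E$ be a supersingular elliptic curve. Blow up the fixed curves of $(\iota,-1)$ on $X\times E$ and take the quotient. The result is the Borcea--Voisin threefold $Z$, which is smooth and projective with trivial canonical bundle.

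\begin{Corollary}
We have $\Griff^2(Z)\otimes\Z[\frac12]\cong k$.
\end{Corollary}

\begin{proof}
Blowing up smooth curves does not change $\Griff^2$. So the left side is the invariant part of $\Griff^2(X\times E)=T(H)$, where $H=\HH^3(X\times E/W)$. The anti-invariant part of $H$ is $H^-=\HH^2(X/W)^\iota\otimes\HH^1(E/W)$. Since $\iota$ acts by $-1$ on $\HH^0(\Omega^2_X)$ and $\HH^2(\cO_X)$, Mazur's theorem shows that $p^{-1}\Phi$ is bijective on $\HH^2(X/W)^\iota$. Hence $\delta(H^-)=0$ and $T(H^-)=0$. The invariant part is therefore all of $T(H)\cong k$.
\end{proof}

\end{document}
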